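\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{qtn}[equation]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\hh}{\mathfrak h}
\newcommand{\vv}{\mathfrak v}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sub}{\mathrm{sub}}
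\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rank}{rank}

\title{Lattice homology of finite length modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 32S05, 13E10; Secondary 32S25, 32S30, 14C05}

\begin{abstract}
We attach a tower of compact polyhedra, and with it a bigraded $\Z[U]$-module $\HH_*(Q)$, to every finite dimensional module $Q$ over a commutative $\C$-algebra. Its Euler characteristic is $\dim Q$. For quotients by realizable submodules it is the lattice homology of N\'emethi and Schefler. Thus, over $\C$, their theory extends to all finite dimensional modules, and no valuations are needed to define it. The extension is functorial for injections, has specialization maps in flat families, and carries a mixed Hodge structure.

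We compute $\HH_*(Q)$ by a spectral sequence from varieties of nested submodules, and we deduce a vanishing theorem.

As an application we obtain lattice homologies whose Euler characteristics are the Milnor and Tjurina numbers of an isolated hypersurface singularity, together with morphisms for adjacencies. For simple elliptic singularities they detect a continuous modulus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The purpose of this note is to categorify the length of an arbitrary module by a lattice homology. Let $\cO$ be a commutative $\C$-algebra and let $Q$ be an $\cO$-module of finite dimension over $\C$. We construct an increasing sequence of compact polyhedra $\{S_n(Q)\}_{n\in\Z}$. The groups $H_q(S_n(Q),\Z)$ form a bigraded $\Z[U]$-module $\HH_*(Q)$, and its Euler characteristic is $\dim_\C Q$.

Theories of this shape have so far been built from a lattice $\Z^r$ and a weight function on it. The topological one was introduced by N\'emethi \cite{N} for links of normal surface singularities, and Zemke \cite{Z} identified it with Heegaard Floer homology. Analytic versions were defined by \'Agoston and N\'emethi for surfaces \cite{AN1}, for isolated singularities of higher dimension \cite{AN2}, and for curves \cite{AN3}. They categorify the geometric genus and the delta invariant.

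The most general construction is the recent one of N\'emethi and Schefler \cite{NS}, which unifies the analytic theories. It starts from a submodule $N\subset M$ of finite codimension which is \emph{realizable}, that is, cut out by finitely many valuations. The lattice has one basis vector for each valuation. Their Independence Theorem shows that the output does not depend on the valuations chosen. They also prove that it depends only on $M/N$ and has Euler characteristic $\dim M/N$.

Realizability is a strong restriction. A realizable ideal is integrally closed, and several basic modules of singularity theory are excluded. For instance, a Milnor algebra is a quotient by a realizable submodule only for singularities of type $A_k$ (Corollary \ref{cor:notreal}). This leaves the following problem. \emph{Does lattice homology extend, in a natural way and with the same Euler characteristic, to modules which are not defined by valuations?}

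\subsection{}
We solve this problem over $\C$. In place of the lattice we use the convex set $B(Q)$ of self-adjoint operators $0\le b\le 1$ on $Q$, with the weight
\[
w(b)=\dim\big(\cO/\Ann(\im b)\big)-\dim\ker(1-b),
\]
and we put $S_n(Q)=\{w\le n\}$. The next statement collects Proposition \ref{prop:basic} and Theorems \ref{th:eu}, \ref{th:comp} and \ref{th:def}.

\begin{thm*}
For every finite dimensional $\cO$-module $Q$ the following facts hold.
\begin{enumerate}
\item[(a)] $\eu(\HH_*(Q))=\dim_\C Q$.
\item[(b)] If $Q=M/N$ with $N$ realizable, then $\{S_n(Q)\}_n$ is homotopy equivalent, as a tower, to the cubical tower of any realization of $N$.
\item[(c)] Injective homomorphisms and flat degenerations of modules induce bigraded $\Z[U]$-module morphisms.
\item[(d)] The groups $H_q(S_n(Q),\Z)$ carry mixed Hodge structures, and these are respected by $U$.
\end{enumerate}
\end{thm*}

The proof of (b) does not use the Independence Theorem, so it also gives a short proof of that theorem over $\C$. The theory of \cite{NS} works over any field, whereas ours uses the topology of $\C$.

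\subsection{}
Our second aim is to compute the new invariant. Suppose that $\cO$ is local with maximal ideal $\mm$. In Theorem \ref{th:core} we shrink the tower to a subspace built from the pairs of submodules $\mm P'\subset P\subset P'$. This gives a spectral sequence, and a bound beyond which all the spaces $S_n(Q)$ are contractible. For curve singularities the bound specializes to the Nonpositivity Theorem of Kubasch, N\'emethi and Schefler \cite{KNS}.

For the dualizing module of a local Artin algebra $A$, the bottom of the tower is the Hilbert scheme of $\operatorname{Spec}A$. The tower becomes contractible exactly at the largest number of generators needed by an ideal of $A$ (Theorem \ref{th:hilb}). Applied to the Milnor and Tjurina algebras, this gives lattice homologies with Euler characteristics $\mu$ and $\tau$, and adjacencies induce morphisms between them (Corollaries \ref{cor:mutau} and \ref{cor:adj}). For $\widetilde E_6$ the Hodge structure is that of an elliptic curve which varies with the singularity (Example \ref{ex:E6}).

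Several ingredients have predecessors. The description of the topologized complex of flags by Hermitian matrices is due to Vassiliev \cite{V}. Our homotopy equivalences are continuous versions of Quillen's arguments for posets \cite{Q}, and a fibre lemma of this kind is also the main tool in \cite{NS}. Formula \eqref{eq:cube} for the weight of a cube is a form of an identity of \'Agoston and N\'emethi \cite{AN3}. For curves, the same paper describes the lattice cohomology through the arrangement of valuation ideals, and obtains deformation maps in cohomological degree zero from limits in Grassmannians.

\section{Preliminary. Towers of spaces and their homology.}

\subsection{The lattice homology of a tower}\cite{N,NS}

A \emph{tower} is an increasing sequence of spaces $\{S_n\}_{n\in\Z}$ which have the homotopy type of finite complexes, are empty for $n\ll0$, and are contractible for $n\gg0$. Two towers are \emph{equivalent} if they are joined by a zigzag of maps which commute with the inclusions and are homotopy equivalences on each level.

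\begin{defn}
The \emph{lattice homology} of a tower is $\HH_*=\bigoplus_{q,n}\HH_{q,-2n}$, where $\HH_{q,-2n}=H_q(S_n,\Z)$ and $U$ acts through the inclusions $S_n\subset S_{n+1}$. If $n_0$ is the least $n$ with $S_n\ne\emptyset$, its \emph{Euler characteristic} is
\[
\eu(\HH_*)=-n_0+\sum_{n\ge n_0}\sum_q(-1)^q\rank\widetilde H_q(S_n,\Z)=-n_0+\sum_{n\ge n_0}\big(\chi(S_n)-1\big).
\]
\end{defn}

Equivalent towers have isomorphic lattice homologies.

\subsection{Realizable submodules}\label{ss:real}\cite{NS}

Let $\cO$ be a Noetherian $\C$-algebra and $M$ a finitely generated $\cO$-module. An \emph{extended valuation} consists of a discrete semivaluation $\vv:\cO\to\Z_{\ge0}\cup\{\infty\}$ and a map $\vv^M:M\to\Z\cup\{\infty\}$ such that
\[
\vv^M(fu)=\vv(f)+\vv^M(u),\qquad \vv^M(u+u')\ge\min\{\vv^M(u),\vv^M(u')\}.
\]
For a collection $\cD=\{(\vv_i,\vv_i^M)\}_{i=1}^r$ and $\ell\in\Z^r$ put
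\[
\cF(\ell)=\{f\in\cO: 2\vv_i(f)\ge\ell_i\ \text{for all }i\},\qquad
\cF^M(\ell)=\{u\in M: 2\vv^M_i(u)\ge\ell_i\ \text{for all }i\}.
\]
The numbers $\hh(\ell)=\dim\cO/\cF(\ell)$ and $\hh^\circ(\ell)=\dim M/\cF^M(-\ell)$ are assumed to be finite. Note that $\hh$ is increasing and $\hh^\circ$ is decreasing. The submodule $N=\cF^M(0)$ is called \emph{realizable}, and $\cD$ is a \emph{realization} of it.

The weight of $\ell$ is $w_\cD(\ell)=\hh(\ell)+\hh^\circ(\ell)-\hh^\circ(0)$. Let $S_{n,\cD}\subset\R^r$ be the union of the closed unit lattice cubes, of any dimension, whose vertices all have weight at most $n$. The lattice homology of $N\subset M$ in the sense of \cite{NS} is that of $\{S_{n,\cD}\}_n$.

\subsection{Semialgebraic sets}

A compact semialgebraic set can be triangulated compatibly with finitely many semialgebraic subsets \cite[Theorem 9.2.1]{BCR}. In particular, a closed semialgebraic subset whose inclusion is a homotopy equivalence is a strong deformation retract. The Euler characteristic with compact supports $\chi_c$ is additive on semialgebraic sets. Hence, for semialgebraic functions $u$ with finitely many integer values, the expression $\int u=\sum_kk\,\chi_c(\{u=k\})$ is additive in $u$.

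\begin{lem}[Smale]\label{lem:smale}
A continuous semialgebraic surjection between compact semialgebraic sets is a homotopy equivalence if all its fibres are contractible.
\end{lem}

\begin{proof}
The map is closed with connected fibres, so it induces a bijection on connected components. The source, the target and the fibres are compact polyhedra, hence locally contractible. By the main theorem of \cite{Sm} the map induces isomorphisms on all homotopy groups of each component. Whitehead's theorem concludes the proof.
\end{proof}

\section{The lattice homology of a module}

From now on $\cO$ is a commutative $\C$-algebra and $Q$ is an $\cO$-module with $d=\dim_\C Q<\infty$. The word `subspace' means $\C$-linear subspace. Varieties are allowed to be reducible.

\subsection{Operators and flags}

Choose a Hermitian metric on $Q$, and write $\pi_P$ for the orthogonal projection onto a subspace $P$. Set
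\[
B(Q)=\{b\in\End_\C(Q): b=b^*,\ 0\le b\le1\},\qquad \fix b=\ker(1-b).
\]
The set $B(Q)$ is compact and convex. By the spectral theorem, each $b\in B(Q)$ has a unique expression
\begin{equation}\label{eq:flag}
b=\sum_{j=0}^qt_j\pi_{P_j},\qquad P_0\subsetneq P_1\subsetneq\dots\subsetneq P_q,\qquad t_j>0,\quad \sum_jt_j=1.
\end{equation}
Indeed, let $s_1>\dots>s_q$ be the eigenvalues of $b$ in $(0,1)$, and put $s_0=1$, $s_{q+1}=0$. Then $P_j$ is the sum of the eigenspaces with eigenvalue at least $s_j$, and $t_j=s_j-s_{j+1}$. We call $P_\bullet$ the \emph{flag of $b$}. Its ends are $P_0=\fix b$ and $P_q=\im b$. The values $P_0=0$ and $P_q=Q$ are allowed.

Write $b\prec b'$ if $\im b\subset\fix b'$. This is the closed condition $b'b=b$. The uniqueness of \eqref{eq:flag} gives the following fact, which underlies every claim below that a set is star-shaped.

\begin{lem}\label{lem:seg}
Let $b\prec b'$, and let $b''$ be an interior point of the segment from $b$ to $b'$. Then the flag of $b''$ is the union of the flags of $b$ and $b'$. In particular, $\fix b''=\fix b$ and $\im b''=\im b'$. \qed
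\end{lem}

\subsection{The weight function. The Euler characteristic.}

For a subspace $P\subset Q$ set
\[
\rho(P)=\dim\cO/\Ann(P)=\rank\big(\cO\to\Hom_\C(P,Q)\big).
\]
The function $\rho$ is increasing, $\rho(0)=0$, and $\rho(\cO P)=\rho(P)$. Being a rank condition, $\rho\le k$ defines a Zariski closed subset of each Grassmannian of $Q$.

\begin{defn}
The \emph{weight} of $b\in B(Q)$ is $w(b)=\rho(\im b)-\dim\fix b$. We set
\[
S_n(Q)=\{b\in B(Q):w(b)\le n\},
\]
and we denote the lattice homology of this sequence of spaces by $\HH_*(Q)$.
\end{defn}

Only the image $\cO/\Ann(Q)$ of $\cO$ in $\End_\C(Q)$ enters this definition.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item[(a)] The sets $S_n(Q)$ are compact and semialgebraic. They form a tower, which is independent of the metric up to canonical homeomorphism.
\item[(b)] An injective homomorphism $Q'\to Q$ induces, functorially, an inclusion of towers.
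\item[(c)] The homology and cohomology groups of $S_n(Q)$ carry mixed Hodge structures. These are respected by $U$ and by the morphisms coming from {\rm(b)}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X_{n,q}$ be the set of flags $P_0\subsetneq\dots\subsetneq P_q$ with $\rho(P_q)-\dim P_0\le n$. It is a projective variety, and it is empty for $q>d$. Deleting a member of a flag maps $X_{n,q}$ to $X_{n,q-1}$. Thus $X_{n,\bullet}$ is a semi-simplicial projective variety, defined without reference to the metric.

Formula \eqref{eq:flag} gives a continuous bijection from the geometric realization of $X_{n,\bullet}$ onto $S_n(Q)$. The source is compact, so this is a homeomorphism. It also presents $S_n(Q)$ as a semialgebraic image of $\bigsqcup_qX_{n,q}\times\Delta^q$. Since $-d\le w\le d^2$, the set $S_n(Q)$ is empty for $n<-d$ and equals $B(Q)$ for $n\ge d^2$. This proves (a).

A flag in $Q'$ is a flag in $Q$ with the same weight, which gives (b). For (c), the cohomology of a semi-simplicial variety has a mixed Hodge structure, functorial for morphisms of semi-simplicial varieties; see \cite{D} and \cite[Chapter 5]{PS}. Homology carries the dual structure.
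\end{proof}

For a submodule $Q'\subset Q$ we identify $B(Q')$ with $\{b\in B(Q):\im b\subset Q'\}$.

\begin{thm}\label{th:eu}
$\eu(\HH_*(Q))=\dim_\C Q$.
\end{thm}

\begin{proof}
Put $c_k=\chi_c(\{w=k\})$. Then $\chi(S_n(Q))=\sum_{k\le n}c_k$ and $\sum_kc_k=1$. Hence
\[
\eu(\HH_*(Q))=-n_0-\sum_k(k-n_0)c_k=-\int w=\int\dim\fix b-\int\rho(\im b).
\]
For $1\le k\le d$ the set $\{\dim\fix b\ge k\}$ is compact and star-shaped with centre $1$. So the first integral on the right is $\sum_{k=1}^d\chi(\{\dim\fix b\ge k\})=d$.

For $k\ge0$ the set $\{\rho(\im b)\le k\}$ is compact and star-shaped with centre $0$. Its complement in $B(Q)$ therefore has $\chi_c=0$. So the second integral is $\sum_{k\ge0}\chi_c(\{\rho(\im b)>k\})=0$.
\end{proof}

\subsection{Comparison with the valuative construction}

\begin{thm}\label{th:comp}
Let $\cD$ be a realization of $N\subset M$, and put $Q=M/N$. Then the towers $\{S_{n,\cD}\}_n$ and $\{S_n(Q)\}_n$ are equivalent.
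\end{thm}

\begin{proof}
We prepare the cubical side in two steps, translate $\rho$ into the language of the lattice, and then join the two towers by a correspondence.

\emph{Step 1. The weight of a cube.} For $x\in\R^r$, the smallest lattice cube containing $x$ has extreme vertices $\lfloor x\rfloor$ and $\lceil x\rceil$, where rounding is coordinatewise. We claim that the maximum of $w_\cD$ on its vertices is
\begin{equation}\label{eq:cube}
\hh(\lceil x\rceil)+\hh^\circ(\lfloor x\rfloor)-\hh^\circ(0).
\end{equation}
By monotonicity this is an upper bound. Because of the factor $2$ in the filtrations, $\hh(\ell)$ depends only on $\lceil\ell/2\rceil$, and $\hh^\circ(\ell)$ only on $\lfloor\ell/2\rfloor$. Let $\ell$ be the vertex such that $\ell_i$ is odd whenever $x_i\notin\Z$. Then $\hh(\ell)=\hh(\lceil x\rceil)$ and $\hh^\circ(\ell)=\hh^\circ(\lfloor x\rfloor)$, which proves the claim. Thus $x\in S_{n,\cD}$ if and only if \eqref{eq:cube} is at most $n$.

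\emph{Step 2. Restriction to a rectangle.} Since $M$ is finitely generated, each $\vv_i^M$ is bounded from below. Choose $c\in\Z^r_{\ge0}$ with $\cF^M(-c)=M$, and let $R=\{x\in\R^r:0\le x\le c\}$. The function $\hh$ does not depend on $\ell_i$ in the range $\ell_i\le0$, and $\hh^\circ$ does not depend on $\ell_i$ in the range $\ell_i\ge c_i$. So \eqref{eq:cube} does not increase when $x$ moves along a segment to the nearest point of $R$. Hence the inclusions $S_{n,\cD}\cap R\subset S_{n,\cD}$ are homotopy equivalences.

\emph{Step 3. Annihilators.} For $\ell\ge0$ set $P(\ell)=\cF^M(-\ell)/N$. This is a submodule of $Q$ of dimension $\hh^\circ(0)-\hh^\circ(\ell)$. For a subspace $P\subset Q$ with preimage $\widetilde P\subset M$, define $\lambda(P)\in R\cap\Z^r$ by
\[
\lambda_i(P)=\max\big(\{0\}\cup\{-2\vv_i^M(u):u\in\widetilde P\}\big).
\]
For $\ell\ge0$ we have $P\subset P(\ell)$ if and only if $\ell\ge\lambda(P)$.

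An element $f\in\cO$ annihilates $P$ if and only if $\vv_i(f)+\vv_i^M(u)\ge0$ for all $i$ and all $u\in\widetilde P$. Since $\vv_i(f)\ge0$, this says that $f\in\cF(\lambda(P))$. Therefore
\begin{equation}\label{eq:rho}
\rho(P)=\hh(\lambda(P)).
\end{equation}

\emph{Step 4. The correspondence.} Define
\[
Z_n=\{(x,b)\in R\times B(Q):\ \im b\subset P(\lfloor x\rfloor),\ \ \hh(\lceil x\rceil)-\dim\fix b\le n\}.
\]
This is the union, over the closed lattice cubes $\square\subset R$ with extreme vertices $\ell\le\ell'$, of the sets
\[
\square\times\{b\in B(P(\ell)):\dim\fix b\ge\hh(\ell')-n\}.
\]
So $Z_n$ is compact and semialgebraic. Clearly $Z_n\subset Z_{n+1}$.

The fibre of $Z_n$ over $x\in R$ is $\{b\in B(P(\lfloor x\rfloor)):\dim\fix b\ge\hh(\lceil x\rceil)-n\}$. It is non-empty exactly when $\hh(\lceil x\rceil)-\dim P(\lfloor x\rfloor)\le n$, which by Step 1 means $x\in S_{n,\cD}$. In that case it is star-shaped with centre $\pi_{P(\lfloor x\rfloor)}$.

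The fibre of $Z_n$ over $b\in B(Q)$ is $\{x\in R:x\ge\lambda(\im b),\ \hh(\lceil x\rceil)\le n+\dim\fix b\}$. Since $\hh$ is increasing, it is non-empty exactly when it contains $\lambda(\im b)$, and then it is star-shaped with that centre. By \eqref{eq:rho} this happens exactly when $b\in S_n(Q)$.

By Lemma \ref{lem:smale} both projections
\[
S_{n,\cD}\cap R\longleftarrow Z_n\longrightarrow S_n(Q)
\]
are homotopy equivalences. They commute with the inclusions.
\end{proof}

\begin{ex}
Let $\cO=\C$ and $Q=\C^d$ with $d\ge1$. Then $w(0)=0$, and $w(b)=1-\dim\fix b$ for $b\ne0$. So $S_n(Q)$ is contractible for $1-d\le n<0$ and for $n>0$, while $S_0(Q)$ has two contractible components. This is the lattice homology of the union of the coordinate axes in $\C^{d+1}$, computed in \cite{AN3} from a lattice of rank $d+1$.
\end{ex}

\section{Reduction theorems}

\subsection{Reduction to submodules}

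Let $B^\sub(Q)\subset B(Q)$ be the set of operators whose flag consists of submodules. Since submodules form closed subvarieties of the Grassmannians, $B^\sub(Q)$ is compact and semialgebraic. It is star-shaped with centre $0$. Put $S_n^\sub(Q)=S_n(Q)\cap B^\sub(Q)$.

\begin{prop}\label{prop:sub}
The inclusion $S_n^\sub(Q)\subset S_n(Q)$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Consider the compact semialgebraic set
\[
Z=\{(b,b')\in B(Q)\times B^\sub(Q):\ b\prec b',\ \ \rho(\im b')-\dim\fix b\le n\}.
\]
Its fibre over $b'$ is non-empty exactly when $w(b')\le n$, and then it is star-shaped with centre $\pi_{\fix b'}$.

Now fix $b$ and let $P=\cO\cdot\im b$. For $b'\in B^\sub(Q)$, the condition $b\prec b'$ means $P\subset\fix b'$. Since $\rho(P)=\rho(\im b)$, the fibre over $b$ is non-empty exactly when $w(b)\le n$, and then it is star-shaped with centre $\pi_P$.

So both projections $Z\to S_n(Q)$ and $Z\to S_n^\sub(Q)$ are homotopy equivalences. By Lemma \ref{lem:seg}, for $(b,b')\in Z$ the segment from $b$ to $b'$ lies in $S_n(Q)$. Hence the first projection is homotopic to the second one followed by the inclusion.
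\end{proof}

\begin{cor}\label{cor:prod}
Suppose that $Q=Q_1\oplus Q_2$, where $Q_1$ and $Q_2$ have disjoint supports. Then
\[
S_n^\sub(Q)=\bigcup_{n_1+n_2=n}S^\sub_{n_1}(Q_1)\times S^\sub_{n_2}(Q_2).
\]
\end{cor}

\begin{proof}
Choose the metric so that $Q_1\perp Q_2$. Every submodule of $Q$ has the form $P_1\oplus P_2$, and $\rho(P_1\oplus P_2)=\rho(P_1)+\rho(P_2)$ by the Chinese remainder theorem. Hence $B^\sub(Q)=B^\sub(Q_1)\times B^\sub(Q_2)$, and the weights add.
\end{proof}

\subsection{The local case}

By Corollary \ref{cor:prod} it is enough to study modules supported at one point. In this subsection we assume that $Q\neq0$ is supported at a single maximal ideal $\mm$. Then $\cO/\mm=\C$, and $\mm$ acts nilpotently on $Q$. Set
\[
K(Q)=\{b\in B(Q):\mm\cdot\im b\subset\fix b\},\qquad K_n(Q)=K(Q)\cap S_n(Q).
\]
The set $K(Q)$ is defined by the equations $(1-b)fb=0$ for $f\in\mm$, so it is compact and semialgebraic. If $b\in K(Q)$, every subspace between $\fix b$ and $\im b$ is a submodule. Hence $K(Q)\subset B^\sub(Q)$.

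\begin{lem}\label{lem:bdry}
Let $T$ be a finite dimensional module supported at $\mm$, with $\mm T\ne0$. Then
\[
\partial(T)=\{b\in B^\sub(T):\fix b\ne0\ \text{or}\ \im b\ne T\}
\]
is contractible.
\end{lem}

\begin{proof}
Inside $B^\sub(T)$, the compact sets $\{\fix b\ne0\}$ and $\{\im b\ne T\}$ are star-shaped with centres $1$ and $0$ respectively. So it is enough to show that their intersection $\Lambda$ is contractible.

Since $0\ne\mm T\ne T$, the subset $\Lambda'=\{b'\in\Lambda:\mm T\subset\fix b'\}$ is star-shaped with centre $\pi_{\mm T}$. Let $Z=\{(b,b')\in\Lambda\times\Lambda':b\prec b'\}$. For $b\in\Lambda$, the submodule $P=\im b+\mm T$ is proper by Nakayama's lemma. So the fibre of $Z$ over $b$ is star-shaped with centre $\pi_P$, and $Z\to\Lambda$ is a homotopy equivalence.

By Lemma \ref{lem:seg} the segment from $b$ to $b'$ stays in $\Lambda$. So this equivalence is homotopic to a map which factors through the contractible set $\Lambda'$. Hence $\Lambda$ is contractible.
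\end{proof}

\begin{thm}\label{th:core}
The inclusion $K_n(Q)\subset S_n(Q)$ is a homotopy equivalence for every $n$.
\end{thm}

\begin{proof}
Fix $n$, and for $m\ge0$ consider the compact semialgebraic set
\[
Y_m=K_n(Q)\cup\{b\in S_n^\sub(Q):\dim(\im b/\fix b)\le m\}.
\]
Then $Y_0=K_n(Q)$ and $Y_d=S_n^\sub(Q)$. By Proposition \ref{prop:sub} it is enough to show that $Y_{m-1}$ is a deformation retract of $Y_m$ for $m\ge1$.

Let $\mathcal P$ be the projective variety of pairs of submodules $P\subset P'$ with $\dim P'/P=m$ and $\rho(P')-\dim P\le n$. Set
\[
\widetilde Y=\{(P,P',b)\in\mathcal P\times B^\sub(Q):P\subset\fix b,\ \im b\subset P'\}.
\]
The last coordinate maps $\widetilde Y$ to $Y_m$. Let $\widetilde Y'$ be the preimage of $Y_{m-1}$. Then $\widetilde Y\setminus\widetilde Y'$ maps bijectively onto $Y_m\setminus Y_{m-1}$, the inverse being $b\mapsto(\fix b,\im b,b)$. By compactness, $Y_m$ is obtained by gluing $\widetilde Y$ to $Y_{m-1}$ along $\widetilde Y'$.

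Fix $(P,P')\in\mathcal P$ and put $T=P'/P$. The fibre of $\widetilde Y$ over this pair is $B^\sub(T)$. The fibre of $\widetilde Y'$ is all of $B^\sub(T)$ if $\mm T=0$, and it is $\partial(T)$ otherwise. By Lemma \ref{lem:bdry} all these fibres are contractible. So $\widetilde Y\to\mathcal P$ and $\widetilde Y'\to\mathcal P$ are homotopy equivalences, and $\widetilde Y'$ is a strong deformation retract of $\widetilde Y$. The retraction descends to $Y_m$.
\end{proof}

Let $\cN_{m,n}$ be the projective variety of pairs of submodules with
\[
\mm P'\subset P\subset P',\qquad\dim P'/P=m,\qquad\rho(P')-\dim P\le n.
\]

\begin{cor}\label{cor:ss}
For each $n$ there is a spectral sequence
\[
E^1_{m,q-m}=H_{q-m^2}(\cN_{m,n},\Z)\ \Longrightarrow\ H_q(S_n(Q),\Z).
\]
\end{cor}

\begin{proof}
Filter $K_n(Q)$ by the closed subsets $F_m$ on which $\dim(\im b/\fix b)\le m$. The map $b\mapsto(\fix b,\im b)$ presents $F_m\setminus F_{m-1}$ as a bundle over $\cN_{m,n}$. Its fibre is the set of operators $0<b<1$ on $P'/P$. By functional calculus this bundle is homeomorphic to the real vector bundle of self-adjoint operators on $P'/P$. That vector bundle has rank $m^2$, and it is orientable because the unitary group is connected. The Thom isomorphism gives $H_q(F_m,F_{m-1})=H_{q-m^2}(\cN_{m,n})$.
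\end{proof}

\subsection{The vanishing theorem}

We keep the assumptions of the previous subsection, and put
\[
\kappa(Q)=\max\{\rho(P)-\dim\mm P:\ P\subset Q\ \text{a submodule}\}.
\]

\begin{thm}\label{th:van}
The space $S_n(Q)$ is contractible for all $n\ge\kappa(Q)$. If $Q=M/N$ with $N$ realizable, then $\kappa(Q)\le1$.
\end{thm}

\begin{proof}
On $K(Q)$ we have $w\le\kappa(Q)$. So $K_n(Q)=K(Q)$ for all $n\ge\kappa(Q)$. By Theorem \ref{th:core} the corresponding spaces $S_n(Q)$ all have the same homotopy type, and $S_n(Q)=B(Q)$ for large $n$.

Suppose that $N$ is realizable, and let $P\ne0$ be a submodule of $Q$. We use the notation of the proof of Theorem \ref{th:comp}. For each $i$ with $\lambda_i(P)>0$, the elements $g\in P$ with $\lambda_i(\C g)<\lambda_i(P)$ form a proper subspace. Choose $g\ne0$ outside these subspaces. Then $\lambda(\C g)=\lambda(P)$, so by \eqref{eq:rho}
\[
\rho(P)=\rho(\C g)=\dim\cO g=1+\dim\mm g\le1+\dim\mm P. \qedhere
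\]
\end{proof}

\begin{rem}
For reduced curve singularities, the contractibility of $S_n$ for $n>0$ is the Nonpositivity Theorem of \cite{KNS}. The next section shows that nonpositivity fails for general modules, and that the bound $\kappa(Q)$ is then the right replacement in an important class of cases.
\end{rem}

\section{Finite schemes. The Milnor and Tjurina numbers.}

\subsection{Dualizing modules}

Let $(A,\mm)$ be a finite dimensional local $\C$-algebra and $\omega_A=\Hom_\C(A,\C)$ its dualizing module. Let $\Hilb(A)$ be the projective variety of all ideals of $A$. Set
\[
\cN_m(A)=\{(I,J)\in\Hilb(A)^2:\ \mm I\subset J\subset I,\ \dim I/J=m\}.
\]
The \emph{Dilworth number} of $A$ is $D(A)=\max_I\dim I/\mm I$, where $I$ runs over all ideals, including $A$.

\begin{thm}\label{th:hilb}
Write $S_n=S_n(\omega_A)$ and $D=D(A)$.
\begin{enumerate}
\item[(a)] $S_n=\emptyset$ for $n<0$, and $S_0=\Hilb(A)$ with its usual mixed Hodge structure.
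\item[(b)] $H_q(S_m,S_{m-1};\Z)\cong H_{q-m^2}(\cN_m(A),\Z)$ for all $m\ge0$.
\item[(c)] $S_n$ is contractible for $n\ge D$, and $\widetilde H_{D^2-1}(S_{D-1},\Z)\ne0$. In particular, $\HH_*(\omega_A)$ determines $D(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
The submodules of $\omega_A$ are the spaces $I^\perp=\Hom_\C(A/I,\C)$, and $\Ann(I^\perp)=I$. Hence $\rho(P)=\dim AP$ for every subspace $P$. So $w\ge0$, with equality exactly at the projections onto submodules. Thus $X_{0,0}=\Hilb(A)$ and $X_{0,q}=\emptyset$ for $q>0$. This proves (a).

On $K(\omega_A)$ we have $w(b)=\dim(\im b/\fix b)$. So the filtration by the spaces $K_m(\omega_A)$ is the one used in the proof of Corollary \ref{cor:ss}. For $P=I^\perp$ and $P'=J^\perp$, the conditions $\mm P'\subset P\subset P'$ mean $\mm I\subset J\subset I$. Now (b) follows from that proof and from Theorem \ref{th:core}.

The variety $\cN_m(A)$ is non-empty exactly when $m\le D$. Hence $\kappa(\omega_A)=D$, and $S_n$ is contractible for $n\ge D$ by Theorem \ref{th:van}. Then (b) gives $\widetilde H_{D^2-1}(S_{D-1})\cong H_0(\cN_D(A))\ne0$.
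\end{proof}

\begin{cor}\label{cor:notreal}
If $\omega_A$ is a quotient by a realizable submodule, over an algebra which surjects onto $A$, then $A\cong\C[x]/(x^k)$ for some $k$.
\end{cor}

\begin{proof}
By Theorem \ref{th:van} we have $D(A)=\kappa(\omega_A)\le1$. So $\mm$ is principal.
\end{proof}

\begin{rem}
Let $(C,o)$ be a plane curve germ and $A=\cO_{C,o}/\mm^k$. For $l+m\le k$, the part of $\cN_m(A)$ with $\dim A/I=l$ is the nested Hilbert scheme $C^{[l\le l+m]}$. These varieties, with the same shift by $m^2$, appear in the conjecture of Oblomkov, Rasmussen and Shende on the HOMFLY homology of the link \cite{ORS}. In Theorem \ref{th:hilb}(b) the shift arises as the dimension of the space of Hermitian $m\times m$ matrices.
\end{rem}

\subsection{Isolated hypersurface singularities}

Let $f:(\C^s,0)\to(\C,0)$ have an isolated critical point. Let $M_f=\cO_{\C^s,0}/(\partial_1f,\dots,\partial_sf)$ be its Milnor algebra and $T_f=M_f/(f)$ its Tjurina algebra, of dimensions $\mu$ and $\tau$. Since $M_f$ is a complete intersection,
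\[
\omega_{M_f}\cong M_f,\qquad\omega_{T_f}\cong\Hom_{M_f}(T_f,M_f)=\ker(f:M_f\to M_f).
\]
We define
\[
\HH^\mu_*(f)=\HH_*(M_f),\qquad\HH^\tau_*(f)=\HH_*\big(\ker(f:M_f\to M_f)\big).
\]
Theorem \ref{th:hilb} applies to both. The first depends only on the algebra $M_f$, and the second only on $T_f$. By Corollary \ref{cor:notreal}, neither module is covered by \ref{ss:real} unless $f$ is of type $A_k$.

\begin{cor}\label{cor:mutau}
We have $\eu(\HH^\mu_*(f))=\mu$ and $\eu(\HH^\tau_*(f))=\tau$. There is a natural bigraded $\Z[U]$-module morphism $\HH^\tau_*(f)\to\HH^\mu_*(f)$. It is an isomorphism if and only if $f$ is weighted homogeneous in suitable coordinates.
\end{cor}

\begin{proof}
The Euler characteristics are given by Theorem \ref{th:eu}, and the morphism by Proposition \ref{prop:basic}(b). If it is an isomorphism, then $\mu=\tau$. If $\mu=\tau$, the two modules coincide. By K.~Saito's theorem \cite{Sa}, $\mu=\tau$ holds exactly when $f$ is weighted homogeneous in suitable coordinates.
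\end{proof}

\subsection{Examples}

\begin{ex}[$A_k$]
The algebra $\C[x]/(x^k)$ has $k+1$ ideals, all principal. So $S_0$ consists of $k+1$ points, and $S_n$ is contractible for $n\ge1$.
\end{ex}

\begin{ex}[$D_4$]\label{ex:D4}
For $f=x^3+y^3$ we have $M_f=\C[x,y]/(x^2,y^2)$. Its ideals are $0$, $(xy)$, $\mm$, $M_f$, and the ideals $(ax+by)$ with $[a:b]\in\PP^1$. So $S_0$ is the disjoint union of $\PP^1$ and four points.

The space $S_1^\sub$ consists of two cones over $\PP^1$, with apexes $(xy)$ and $\mm$, and of two segments joining these apexes to $0$ and to $M_f$. Hence $S_1$ has the homotopy type of the $3$-sphere. The Dilworth number is $2$, so $S_n$ is contractible for $n\ge2$. The Euler characteristic is $(6-1)+(0-1)=4$, as it should be.
\end{ex}

\begin{ex}[$\widetilde E_6$]\label{ex:E6}
Let $f=x^3+y^3+z^3-3\theta xyz$ with $\theta^3\notin\{0,1,-8\}$. The algebra $A=M_f$ is graded, and its components $A_0,\dots,A_3$ have dimensions $1,3,3,1$. In degree three, $x^3=y^3=z^3=\theta xyz$, and the six monomials of type $x^2y$ vanish.

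Identify $A_2$ with the dual of $A_1$. Then multiplication by $l=ax+by+cz$ from $A_1$ to $A_2$ has the matrix
\[
\begin{pmatrix}\theta a&c&b\\ c&\theta b&a\\ b&a&\theta c\end{pmatrix}.
\]
Its determinant defines the plane cubic
\[
E_\theta:\quad\theta(a^3+b^3+c^3)=(\theta^3+2)\,abc.
\]
This cubic is smooth, because $\theta\neq0$ and $(\theta^3+2)^3-27\theta^3=(\theta^3-1)^2(\theta^3+8)\ne0$. So the matrix has rank $2$ on $E_\theta$ and rank $3$ elsewhere.

If $g\in\mm$ has linear part $l\ne0$, then $Ag=\C g\oplus lA_1\oplus A_3$. This ideal has dimension $4$ if $[l]\in E_\theta$, and dimension $5$ otherwise. Hence the ideals of dimension at most $3$ lie in $\mm^2$. They form two points and two copies of $\PP^2$. Taking annihilators, we see that the same holds for the ideals of dimension at least $5$.

The ideals of dimension $4$ are $\mm^2$ and the ideals $(l+p)$, where $[l]\in E_\theta$ and $p\in A_2$ is taken modulo $lA_1$. The latter form the total space $L$ of a line bundle on $E_\theta$, with fibre $\Hom(\C l,A_2/lA_1)$. Therefore, as Hodge structures,
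\[
H^3(S_0,\Z)\cong H^3_c(L,\Z)\cong H^1(E_\theta,\Z)(-1).
\]
So $\HH^\mu_*(f)$, with its Hodge structure, determines $E_\theta$. The $j$-invariant of this curve is a non-constant rational function of $\theta$. Thus the singularity is determined within this family up to finitely many possibilities.
\end{ex}

\section{Behaviour under flat deformations}

\subsection{The specialization morphism}

Let $V$ be a finite dimensional Hermitian space, and let $t$ vary in a disc around $0\in\C$. A \emph{flat family of modules} is a family of algebra homomorphisms $\phi_t:\cO\to\End_\C(V)$ such that $\phi_t(f)$ is holomorphic in $t$ for each $f\in\cO$. We write $V_t$ for the resulting $\cO$-module.

To cover the Tjurina number, we also allow a holomorphic family $g_t$ of endomorphisms of the modules $V_t$, and put $Q_t=\ker g_t$. The choice $g_t=0$ gives $Q_t=V_t$.

\begin{thm}\label{th:def}
For all sufficiently small $t$ there is a non-zero bigraded $\Z[U]$-module morphism
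\[
\mathrm{sp}_t:\HH_*(Q_t)\longrightarrow\HH_*(Q_0).
\]
Any two sets of choices in its construction give the same morphism for small $t$. These morphisms commute with those induced by the inclusions $Q_t\subset V_t$.
\end{thm}

\begin{proof}
All the towers in question lie in the fixed set $B(V)$. The weight for $V_t$ is
\[
w_t(b)=\dim\{\phi_t(f)\,b:f\in\cO\}+\rank(1-b)-\dim V.
\]
It is lower semicontinuous in $(t,b)$. Hence the set of pairs $(t,b)$ with $b\in S_n(Q_t)$, which is defined by $g_tb=0$ and $w_t(b)\le n$, is closed. Since $B(V)$ is compact, every open neighbourhood of $S_n(Q_0)$ contains $S_n(Q_t)$ for small $t$.

Triangulate $B(V)$ so that all the sets $S_n(Q_0)$ and $S_n(V_0)$ are full subcomplexes. Let $\cU_n$ be the open star of $S_n(Q_0)$. Then $\cU_n\subset\cU_{n+1}$, and $\cU_n$ deformation retracts onto $S_n(Q_0)$. The weights are bounded independently of $t$, so for small $t$ we have $S_n(Q_t)\subset\cU_n$ for all $n$ simultaneously. Define $\mathrm{sp}_t$ by
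\[
H_q(S_n(Q_t))\longrightarrow H_q(\cU_n)\overset{\sim}{\longleftarrow}H_q(S_n(Q_0)).
\]
All the maps here are induced by inclusions, so $\mathrm{sp}_t$ commutes with $U$. For the same reason it commutes with the maps coming from $Q_t\subset V_t$, if we use the open stars of the sets $S_n(V_0)$ for the family $V_t$. It is non-zero because it is an isomorphism on $H_0$ for $n\gg0$.

Given two systems of such neighbourhoods, a fine subdivision yields a third system contained in both. Comparing with it proves the independence of choices.
\end{proof}

\subsection{Adjacencies}

Let $f_t$ be a holomorphic one-parameter deformation of a germ $f=f_0$ with an isolated critical point, represented in a small ball.

\begin{cor}\label{cor:adj}
Let $t$ be sufficiently small, let $p$ be a singular point of $\{f_t=0\}$ in this ball, and let $f'$ be the germ of $f_t$ at $p$. Then there is a commutative square of non-zero bigraded $\Z[U]$-module morphisms
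\[
\begin{array}{ccc}
\HH^\tau_*(f')&\longrightarrow&\HH^\tau_*(f)\\
\downarrow&&\downarrow\\
\HH^\mu_*(f')&\longrightarrow&\HH^\mu_*(f).
\end{array}
\]
\end{cor}

\begin{proof}
The relative critical locus is a complete intersection which is finite over the disc, so it is flat over the disc. The direct image of its structure sheaf is therefore free. This gives a flat family $V_t$ of modules over $\cO=\C[x_1,\dots,x_s]$, where $V_t$ is the direct sum of the Milnor algebras at the critical points of $f_t$.

Let $g_t$ be multiplication by $f_t$. Then $M_{f'}$ is a summand of $V_t$, and $\ker(f':M_{f'}\to M_{f'})$ is the corresponding summand of $\ker g_t$. Compose the morphisms induced by these inclusions with those of Theorem \ref{th:def}. All the resulting morphisms are isomorphisms on $H_0(S_n)$ for $n\gg0$.
\end{proof}

\begin{ex}
These morphisms need not vanish in positive homological degree. Suppose that $f'$ is of type $D_4$. By Example \ref{ex:D4}, the group $H_2(S_0(M_{f'}))$ is generated by the class of a projective line in the Grassmannian of $2$-planes in $V$. Choose $\cU_0$ inside a neighbourhood which retracts onto the union of the Grassmannians of $V$. The line has a non-zero class in that union, hence also in $\cU_0$. So $\HH^\mu_{2,0}(f')\to\HH^\mu_{2,0}(f)$ is injective.
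\end{ex}

Example \ref{ex:E6} raises a Torelli type question, which we leave open.

\begin{qtn}
Fix the number of variables. Does $\HH^\tau_*(f)$, with its mixed Hodge structure, determine the germ $\{f=0\}$ up to finitely many possibilities?
\end{qtn}

\begin{thebibliography}{KNS}

\bibitem[AN1]{AN1} T.~\'Agoston and A.~N\'emethi, \emph{Analytic lattice cohomology of surface singularities}, arXiv:2108.12294.

\bibitem[AN2]{AN2} T.~\'Agoston and A.~N\'emethi, \emph{The analytic lattice cohomology of isolated singularities}, arXiv:2109.11266.

\bibitem[AN3]{AN3} T.~\'Agoston and A.~N\'emethi, \emph{Analytic lattice cohomology of isolated curve singularities}, arXiv:2301.08981.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[D]{D} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[KNS]{KNS} A.~A.~Kubasch, A.~N\'emethi and G.~Schefler, \emph{Structural properties of the lattice cohomology of curve singularities}, arXiv:2410.00551.

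\bibitem[N]{N} A.~N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

\bibitem[NS]{NS} A.~N\'emethi and G.~Schefler, \emph{Lattice homology of integrally closed submodules and Artin algebras}, arXiv:2603.26189.

\bibitem[ORS]{ORS} A.~Oblomkov, J.~Rasmussen and V.~Shende, \emph{The Hilbert scheme of a plane curve singularity and the HOMFLY homology of its link}, Geom. Topol. \textbf{22} (2018), 645--691.

\bibitem[PS]{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Q]{Q} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem[Sa]{Sa} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. \textbf{14} (1971), 123--142.

\bibitem[Sm]{Sm} S.~Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.

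\bibitem[V]{V} V.~A.~Vassiliev, \emph{A geometric realization of the homology of classical Lie groups, and complexes $S$-dual to flag manifolds}, St.~Petersburg Math. J. \textbf{3} (1992), 809--815.

\bibitem[Z]{Z} I.~Zemke, \emph{The equivalence of lattice and Heegaard Floer homology}, arXiv:2111.14962.

\end{thebibliography}

\end{document}
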